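# The Poincaré–Birkhoff–Witt problem in symmetric tensor categories: a criterion and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof asked whether every Lie algebra in a symmetric tensor category of characteristic $p$ satisfies the PBW theorem. We show that the answer is no for every $p$. In each higher Verlinde category $\mathrm{Ver}_{p^n}$ with $n\ge2$, there is a free Lie algebra that fails PBW, and a nilpotent Lie algebra that embeds in no associative algebra. We also characterize the symmetric tensor categories in which PBW holds, by a condition on the first homology of symmetric groups. In all of them the $p$-Jacobi identity alone implies PBW.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\mathcal C$ be a symmetric tensor category over $k$. Algebras may be ind-objects. We write $X^n$ for $X^{\otimes n}$ and use the following definitions from [E].

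An *operadic Lie algebra* is an object $\mathfrak g$ with a skew-symmetric bracket satisfying the Jacobi identity. Let $\mathbb FX=\bigoplus_n\mathbb F_nX$ be the free one on $X$, and put
$$E(X)=\bigoplus_nE_n(X)=\ker(\mathbb FX\to TX),\qquad \mathbb LX=\operatorname{im}(\mathbb FX\to TX).$$
Let $\beta:\mathbb F\mathfrak g\to\mathfrak g$ be the structure map. Then:

- $\mathfrak g$ satisfies the *$p$-Jacobi identity* if $\beta$ kills $E_p(\mathfrak g)$;
- $\mathfrak g$ is a *Lie algebra* if $\beta$ kills $E(\mathfrak g)$;
- $\mathfrak g$ is *PBW* if $S\mathfrak g\to\operatorname{gr}U(\mathfrak g)$ is an isomorphism.

There are implications
$$\text{PBW}\ \Rightarrow\ \text{embeds in }U(\mathfrak g)\ \Rightarrow\ \text{Lie algebra}\ \Rightarrow\ p\text{-Jacobi}.$$
In the introduction of [E] (2016), Etingof asked whether every Lie algebra is PBW. He also asked whether the $p$-Jacobi identity implies PBW, or at least implies being a Lie algebra.

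### Previous results

Etingof [E] proved PBW for Lie algebras whose underlying object is Koszul. He also proved it for all Lie algebras in *quasi-semisimple* categories, those in which $S$ preserves monomorphisms [E, §7].

In $\mathrm{Ver}_p$ he showed that the $p$-Jacobi identity suffices [E, Theorem 6.6]. By the theorem of Coulembier, Etingof and Ostrik [CEO], this extends to Frobenius exact categories of moderate growth; see [APS, Theorem 2.13]. Kaufer [K] and Hu [Hu] treated $\mathrm{Ver}_4^+$.

The recent paper [ACEOPS] takes PBW as the definition of a Lie algebra. It proves that the image of $\mathfrak g$ in $U(\mathfrak g)$ is PBW when $\mathcal C$ is quasi-semisimple. It also proves that a Lie subalgebra of an associative algebra is PBW when it is a direct summand as an object (Proposition 2.3 and Lemma 2.4 there).

The classical counterexamples over commutative rings, such as Cohn's [C], use non-flat modules. They do not apply here, since $\otimes$ is exact.

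### New results

For $n\ge2$ define
$$B_n(X)=\operatorname{coker}\big(H_1(S_{n-1},X^n)\to H_1(S_n,X^n)\big).$$

**Theorem A.** *The following conditions on $\mathcal C$ are equivalent.*

1. *$B_{p^n}(X)=0$ for all $X\in\mathcal C$ and all $n\ge2$.*
2. *Every operadic Lie algebra satisfying the $p$-Jacobi identity is PBW.*
3. *Every Lie algebra is PBW.*
4. *The free Lie algebra $\mathbb LX$ is PBW for every $X\in\mathcal C$.*
5. *Every Lie algebra of finite length embeds in its enveloping algebra.*

**Theorem B.** *Let $p$ be any prime, let $n\ge2$, and let $V$ be the standard generator of $\mathrm{Ver}_{p^n}$.*

*(a) Neither $\mathbb LV$ nor $\mathbb LV/\mathbb L_{>p^n}V$ is PBW. The latter is a Lie subalgebra of an associative algebra of finite length.*

*(b) $\mathrm{Ver}_{p^n}$ contains a nilpotent metabelian Lie algebra of finite length that embeds in no associative algebra. In particular it has no faithful representation.*

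**Corollary C.** *In every quasi-semisimple category, with no growth assumption, the $p$-Jacobi identity is equivalent to PBW.*

Thus both of Etingof's questions about PBW have negative answers, and Theorem A determines exactly where the answers are positive. We do not decide his weaker question, whether $p$-Jacobi implies being a Lie algebra, in categories that fail (1).

### Method

For the implication (4)⇒(3) of Theorem A we use an idea of Ardizzoni, Gómez-Torrecillas and Menini [AGM]. They obtain Lie structures as Eilenberg–Moore algebras for the monad $PT$ of primitives of the tensor bialgebra. They construct the enveloping bialgebra as a Beck coequalizer and study the unit of the resulting adjunction.

We apply this to the submonad $\mathbb L\subset PT$, whose algebras are Etingof's Lie algebras. Beck's coequalizer reduces PBW to free algebras (§2). For the counterexamples, the primitivity of Lie elements shows that the identities of $\mathbb L$ do not kill $B_{p^n}$ for $n\ge2$ (§5). The bialgebra structure then converts $B_{p^n}$ into a kernel of $\mathfrak g\to U(\mathfrak g)$ (§7).

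The symmetric group action in §4 comes from the Witt–Lazard proof of PBW, and $B_n$ is a variant of Higgins's Baer invariant [Hi]. A related reduction to free algebras is due to Dotsenko and Tamaroff [DT]. The map $\mu$ in §3 is the classical Magnus map.

### Conventions

We work in $\operatorname{Ind}\mathcal C$, where tensor products and filtered colimits are exact. Multilinear formulas with elements denote morphisms.

Homology of a finite group $G$ with coefficients in a $G$-object is defined using a free $kG$-resolution of $k$. Long exact sequences, Shapiro's lemma and transfer hold as usual.

The symbol $s_i$ denotes the transposition $(i,i+1)$. The *weight* grading on a free algebra is the one with the generators in degree $1$.

## 2. The monad $\mathbb L$

The object $\mathbb LX$ is the Lie subalgebra of $TX$ generated by $X$. So $\mathbb L$ is a submonad of $PT$, and $\mathbb F\to\mathbb L$ is an epimorphism of monads. Since $\mathbb F$ preserves epimorphisms, the $\mathbb L$-algebras are exactly the operadic Lie algebras for which $\beta$ factors through $\mathbb L\mathfrak g$. These are the Lie algebras. Also $U(\mathbb FX)=U(\mathbb LX)=TX$.

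**Proposition 2.1.** *If $\mathbb LX$ is PBW for all $X\in\mathcal C$, then every Lie algebra is PBW.*

*Proof.* By passing to filtered colimits, $\mathbb LX$ is PBW for all ind-objects $X$. For a Lie algebra $\mathfrak g$, apply $U$ to the monadic bar resolution $\mathbb L^{\bullet+1}\mathfrak g\to\mathfrak g$. This gives a filtered complex
$$U(\mathbb L^3\mathfrak g)\to U(\mathbb L^2\mathfrak g)\xrightarrow{d}U(\mathbb L\mathfrak g).$$
Beck's coequalizer $\mathbb L^2\mathfrak g\rightrightarrows\mathbb L\mathfrak g\to\mathfrak g$ is reflexive and is preserved by the left adjoint $U$. Hence $\operatorname{coker}d=U(\mathfrak g)$, and the quotient filtration is the usual one.

By hypothesis, the associated graded complex is
$$S(\mathbb L^3\mathfrak g)\to S(\mathbb L^2\mathfrak g)\to S(\mathbb L\mathfrak g).$$
The bar resolution has an extra degeneracy on underlying objects, and $S$ is a functor of the underlying object. So this complex is exact in the middle and has cokernel $S\mathfrak g$.

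Exactness in the middle shows that $d$ is strict: whenever $d$ lowers the filtration degree, the leading term can be removed by a boundary. Therefore $\operatorname{gr}U(\mathfrak g)=\operatorname{coker}\operatorname{gr}d=S\mathfrak g$. ∎

## 3. The objects $B_n(X)$

**Lemma 3.1.** *For $i,j>0$ with $i+j=n$, the map $H_1(S_i\times S_j,X^n)\to B_n(X)$ is zero. Moreover, $B_n(X)=0$ unless $n$ is a power of $p$.*

*Proof.* There is an exact sequence
$$H_1(S_i,X^n)\to H_1(S_i\times S_j,X^n)\to H_1(S_j,S^iX\otimes X^j)\to0.$$
By exactness of $\otimes$, the last term is $S^iX\otimes H_1(S_j,X^j)$. The object $H_1(S_j,X^n)=X^i\otimes H_1(S_j,X^j)$ maps onto it. So the middle term is the sum of the images of $H_1(S_i,X^n)$ and $H_1(S_j,X^n)$. Both subgroups are conjugate into $S_{n-1}$, which proves the first claim.

If $n$ is not a power of $p$, some $\binom ni$ with $0<i<n$ is prime to $p$. By transfer, $H_1(S_i\times S_j,X^n)\to H_1(S_n,X^n)$ is then onto. ∎

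Let
$$\mathfrak m(X)=\mathbb FX/[\mathbb F_{\ge2}X,\mathbb F_{\ge2}X]=X\oplus M(X),\qquad M(X)=\bigoplus_{n\ge2}M_n(X),$$
be the free metabelian operadic Lie algebra. The abelian ideal $M(X)$ is an $SX$-module under the adjoint action.

Let $\mathrm{Ass}(n)$ be the span of the multilinear words in $x_1,\dots,x_n$, and let $\mathrm{Lie}(n)$ be the subspace of Lie elements. Let $\mathrm{Met}(n)$ be the quotient of $\mathrm{Lie}(n)$ by all brackets of two Lie monomials of degrees at least $2$. The functor $(-\otimes X^n)_{S_n}$ sends these three modules to $X^n$, $\mathbb F_nX$ and $M_n(X)$.

Define an $S_n$-map $\ell:\mathrm{Ass}(n)\to k^n$ by sending a word ending in $x_i$ to the basis vector $e_i$. It kills brackets of two Lie monomials of degrees at least $2$, so it induces a map on $\mathrm{Met}(n)$.

The module $\mathrm{Met}(n)$ is spanned by the elements $[x_{i_1},[\dots,[x_{i_{n-2}},[x_j,x_n]]\dots]]$. Such an element depends only on $j$, and $\ell$ sends it to $e_n-e_j$. Hence there is an exact sequence
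$$0\to\mathrm{Met}(n)\to k^n\to k\to0.\tag{3.1}$$

Tensor (3.1) with $X^n$ and take homology. By Shapiro's lemma we obtain an exact sequence
$$0\to B_n(X)\to M_n(X)\xrightarrow{\mu}S^{n-1}X\otimes X,\qquad \mu(f\cdot[a,b])=fa\otimes b-fb\otimes a.\tag{3.2}$$
We identify $B_n(X)$ with $\ker\mu$. We also write $\ell$ for the projection $X^n\to S^{n-1}X\otimes X$. By construction, the two composites
$$\mathbb F_nX\to M_n(X)\xrightarrow{\mu}S^{n-1}X\otimes X,\qquad \mathbb F_nX\to X^n\xrightarrow{\ell}S^{n-1}X\otimes X\tag{3.3}$$
are equal.

The map $\mu$ is $SX$-linear, so $X\cdot B_n(X)\subset B_{n+1}(X)$. For $n\ge2$, the integers $n$ and $n+1$ are not both powers of $p$. Lemma 3.1 therefore gives
$$X\cdot B_n(X)=0\qquad(n\ge2).\tag{3.4}$$

## 4. A sufficient condition for PBW

Let $\mathfrak g$ be an operadic Lie algebra. Let $b_i:\mathfrak g^r\to\mathfrak g^{r-1}$ be the bracket of the factors in positions $i$ and $i+1$. Define $U_n=U_n(\mathfrak g)$ to be the quotient of $\bigoplus_{r\le n}\mathfrak g^r$ by the images of all the maps $1-s_i-b_i$ on $\mathfrak g^r$ with $r\le n$.

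Then $U(\mathfrak g)=\varinjlim U_n$ and $\operatorname{coker}(U_{n-1}\to U_n)=S^n\mathfrak g$. By induction, $\mathfrak g$ is PBW if and only if all the maps $U_{n-1}\to U_n$ are injective.

On $W_n=\mathfrak g^n\oplus U_{n-1}$ put
$$\tilde s_i(t,u)=(s_it,\ u+b_it).$$
These maps satisfy the Coxeter relations:

- Skew-symmetry gives $\tilde s_i^2=1$.
- For $|i-j|\ge2$, both $b_i(1-s_j)$ and $b_j(1-s_i)$ equal, in $U_{n-1}$, the map that brackets both pairs. So $\tilde s_i$ and $\tilde s_j$ commute.
- On three adjacent factors $a,b,c$, the two sides of the braid relation differ by
$$[a,b]c+b[a,c]+[b,c]a-a[b,c]-[a,c]b-c[a,b].$$
In $U_{n-1}$ this is $[[a,b],c]+[[c,a],b]+[[b,c],a]=0$.

Thus $0\to U_{n-1}\to W_n\to\mathfrak g^n\to0$ is an exact sequence of $S_n$-objects, with trivial action on $U_{n-1}$ and $(W_n)_{S_n}=U_n$. It gives an exact sequence, natural in $\mathfrak g$,
$$H_1(S_n,\mathfrak g^n)\xrightarrow{\partial_n}U_{n-1}\to U_n\to S^n\mathfrak g\to0.$$

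**Proposition 4.1.** *If $\mathfrak g$ satisfies the $p$-Jacobi identity and $B_{p^j}(\mathfrak g)=0$ for all $j\ge2$, then $\mathfrak g$ is PBW.*

*Proof.* We show that all $\partial_n$ vanish. Clearly $\partial_1=0$.

Concatenation gives an $S_{n-1}$-equivariant map $W_{n-1}\otimes\mathfrak g\to W_n$. So on
$$H_1(S_{n-1},\mathfrak g^n)=H_1(S_{n-1},\mathfrak g^{n-1})\otimes\mathfrak g$$
the map $\partial_n$ factors through $\partial_{n-1}\otimes1$. If $\partial_{n-1}=0$, it follows that $\partial_n$ factors through $B_n(\mathfrak g)$. By Lemma 3.1 and the hypothesis, it remains only to prove $\partial_p=0$.

Put $\mathfrak f=\mathbb F\mathfrak g$. Let $Z$ be the weight $p$ part of the kernel of $U_{p-1}(\mathfrak f)\to U(\mathfrak f)=T\mathfrak g$. The weight $p$ part of $\mathfrak f^p$ is $\mathfrak g^p$. Naturality with respect to $\beta:\mathfrak f\to\mathfrak g$ therefore shows that the image of $\partial_p$ lies in $U_{p-1}(\beta)(Z)$. We claim that $Z=E_p(\mathfrak g)\subset\mathfrak f$. The $p$-Jacobi identity then finishes the proof.

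For $r<p$ we have $H_1(S_r,-)=0$. Hence the $U_r(\mathfrak f)$ with $r<p$ form a filtration of $U_{p-1}(\mathfrak f)$ with quotients $S^r\mathfrak f$.

Suppose $Z\subset U_r(\mathfrak f)$, where $2\le r<p$. The iterated reduced coproduct $T^+\mathfrak g\to(T^+\mathfrak g)^r$ kills products of fewer than $r$ primitives. On $S^r\mathfrak f$ it induces the symmetrization map
$$S^r\mathfrak f\to\mathfrak f^r\to(T^+\mathfrak g)^r.$$
The first arrow is injective because $r!$ is invertible. The second is injective in weight $p$, because only components $\mathbb F_w\mathfrak g$ with $w<p$ occur, and $E_w=0$ for those $w$ by exactness of $S_w$-coinvariants. Hence $Z\subset U_{r-1}(\mathfrak f)$.

By descending induction, $Z\subset U_1(\mathfrak f)=\mathbf1\oplus\mathfrak f$. This proves the claim. ∎

## 5. The Lie identities do not kill $B_{p^n}$

**Lemma 5.1.** *The map $E_n(X)\to M_n(X)$ has image in $B_n(X)$, and it is zero if $n\ne p$.*

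*Proof.* The first claim follows from (3.3). For the second, Lemma 3.1 allows us to assume $n=pm$ with $m\ge2$.

Put $Q=\mathrm{Ass}(n)/\mathrm{Lie}(n)$. The map $\ell$ gives a morphism from
$$0\to\mathrm{Lie}(n)\to\mathrm{Ass}(n)\to Q\to0$$
to (3.1). On the last terms it is the map $\varepsilon:Q\to k$ that sends every word to $1$.

The connecting map $H_1(S_n,Q\otimes X^n)\to\mathbb F_nX$ has image $E_n(X)$. By naturality of connecting maps, it suffices to show that
$$H_1(S_n,Q\otimes X^n)\xrightarrow{\varepsilon_*}H_1(S_n,X^n)\to B_n(X)\tag{5.1}$$
is zero.

Let $\Omega$ be the permutation module on the $m$-element subsets of $\{x_1,\dots,x_n\}$. Let $\pi$ be an unordered partition of these letters into $m$ blocks of size $p$. For a multilinear word $w$, let $\Phi_\pi(w)\in\Omega$ be the subset obtained by taking from each block the letter that occurs last in $w$. Extend $\Phi_\pi$ linearly.

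Number the blocks $J_1,\dots,J_m$. Then $\Phi_\pi$ factors through
$$w\mapsto w|_{J_1}\otimes\dots\otimes w|_{J_m},$$
where $w|_J$ is the subword on the letters in $J$. This map is a component of the iterated reduced coproduct. Lie elements are primitive and $m\ge2$, so $\Phi_\pi$ kills $\mathrm{Lie}(n)$.

Consequently $\Phi=\sum_\pi\Phi_\pi$ is an $S_n$-equivariant map $Q\to\Omega$. The number of partitions $\pi$ is
$$\prod_{j=1}^m\binom{jp-1}{p-1}\equiv1\pmod p.$$
So $\varepsilon$ is the composite of $\Phi$ with the augmentation $\Omega\to k$. By Shapiro's lemma, $\varepsilon_*$ factors through the corestriction from $H_1(S_m\times S_{n-m},X^n)$. Lemma 3.1 now shows that (5.1) is zero. ∎

**Proposition 5.2.** *If $R\subset M(X)$ is an $SX$-submodule containing $B_p(X)$, then $\mathfrak g=\mathfrak m(X)/R$ is a Lie algebra.*

*Proof.* Write $\mathfrak g=X\oplus M'$ with $M'=M(X)/R$. Grade $\mathbb F\mathfrak g$, $T\mathfrak g$ and $E(\mathfrak g)$ by the number of factors from $M'$.

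In degree $0$, $E(\mathfrak g)$ is $E(X)$, which $\beta$ kills by Lemma 5.1. In degrees at least $2$, $\beta$ vanishes because $M'$ is an abelian ideal.

The degree $1$ part of $\mathbb F\mathfrak g$ is the image of
$$TX\otimes M'\to\mathbb F\mathfrak g,\qquad a_1\cdots a_r\otimes u\mapsto[a_1,[\dots,[a_r,u]\dots]].$$
Compose this with $\mathbb F\mathfrak g\to T\mathfrak g$ and with the projection onto words ending in $M'$. The result is the identity of $TX\otimes M'$. So $E(\mathfrak g)$ vanishes in degree $1$. ∎

## 6. Failure of PBW for free Lie algebras

In this section and the next, fix $X\in\mathcal C$ and $N=p^n$ with $n\ge2$.

**Proposition 6.1.** *If $B_N(X)\ne0$, then neither $\mathbb LX$ nor $\mathbb LX/\mathbb L_{>N}X$ is PBW.*

*Proof.* The two Lie algebras agree in weights at most $N$. So if either is PBW, the map $U_{N-1}(\mathbb LX)\to TX$ is injective in weight $N$. We assume this injectivity and deduce $B_N(X)=0$.

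By (3.4) and Lemma 5.1 there is a Lie homomorphism $\mathbb LX\to\mathfrak m(X)/B_p(X)$, written $z\mapsto\bar z$. On tensors of homogeneous factors of total weight $N$ and length $r\le N-1$, define
$$\tau(z_1\otimes\dots\otimes z_r)=\begin{cases}[\bar z_1,[\dots,[\bar z_{r-1},\bar z_r]\dots]]&\text{if }z_r\text{ has weight at least }2,\\0&\text{otherwise.}\end{cases}$$
The values lie in $M_N(X)$.

We check that $\tau$ kills each relation $u(ab-ba-[a,b])v$ of length at most $N-1$. If $v$ is nonempty, this follows from the Jacobi identity. If $v$ is empty, there are three cases.

- If $a$ and $b$ both have weight at least $2$, all three terms vanish.
- If exactly one has weight $1$, one of the first two terms vanishes and the other cancels the third.
- If both have weight $1$, the first two terms vanish. The length is less than the weight, so $u$ contains a factor of weight at least $2$. Hence the third term vanishes as well.

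Thus $\tau$ is defined on the weight $N$ part of $U_{N-1}(\mathbb LX)$. By assumption this is a subobject of $X^N$, and it contains each $(1-s_i)X^N$. We have $\tau(1-s_i)=0$ for $i<N-1$. The remaining map $\theta=\tau(1-s_{N-1})$ is the epimorphism
$$\theta:X^N\to M_N(X),\qquad a_1\otimes\dots\otimes a_N\mapsto a_1\cdots a_{N-2}\cdot[a_{N-1},a_N].$$

Let $Z=\theta^{-1}(B_N(X))$. Since $\mu\theta=\ell(1-s_{N-1})$, we have
$$(1-s_{N-1})Z\subset\ker\ell=\sum_{i<N-1}(1-s_i)X^N.$$
Applying $\tau$ gives $B_N(X)=\theta(Z)=0$. ∎

## 7. A Lie algebra that does not embed

Write $U=U(\mathfrak m(X))$. This is a bialgebra in which the image of $\mathfrak m(X)$ is primitive. Let $A\subset U$ be the commutative subalgebra generated by the image of $M(X)$. Let $I$ be the ideal of $A$ generated by the images of the $M_d(X)$ with $d<N$.

**Lemma 7.1.** *The image of $B_N(X)$ in $U$ lies in $I$.*

*Proof.* The image lies in $A$. We show that it lies in $IU$, and then that $A\cap IU=I$.

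By (3.3), the image is contained in the image of $\ker\ell\subset X^N$. That is the sum of the products $X^i\,M_2(X)\,X^{N-2-i}$ in $U$ with $i\le N-3$. Commuting $M_2(X)$ to the left produces only factors $M_d(X)$ with $d\le i+2<N$. So the image lies in $IU$.

Now put $G_r=\sum_{i\le r}A\,X^i\subset U$. These left $A$-submodules exhaust $U$, and $G_0=A$. Since $[X,X]\subset A$ and $[X,A]\subset A$, multiplication induces an epimorphism
$$A\otimes S^rX\to G_r/G_{r-1}.\tag{7.1}$$

Let $q:U\to SX$ be the algebra map that kills $M(X)$. The algebra map $(1\otimes q)\Delta$ sends $a\in A$ to $a\otimes1$, and $x\in X$ to $x\otimes1+1\otimes x$. Its component in $U\otimes S^rX$ therefore kills $G_{r-1}$. Composed with (7.1), this component is the inclusion $A\otimes S^rX\subset U\otimes S^rX$. So (7.1) is an isomorphism.

Apply $I\otimes_A-$ to the sequence $0\to G_{r-1}\to G_r\to A\otimes S^rX\to0$, and map the result to the original sequence by multiplication. The map $I\otimes S^rX\to A\otimes S^rX$ is injective. By the snake lemma, $G_{r-1}/IG_{r-1}\to G_r/IG_r$ is injective. Passing to the colimit shows that $A/I\to U/IU$ is injective. ∎

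**Proposition 7.2.** *There is a nilpotent metabelian Lie algebra $\mathfrak g$ of finite length such that $\ker(\mathfrak g\to U(\mathfrak g))$ contains a copy of $B_N(X)$.*

*Proof.* **Construction.** Let $Y=X_1\oplus\dots\oplus X_N$, where each $X_j$ is a copy of $X$. The inclusions induce Lie homomorphisms $\iota_j:\mathfrak m(X)\to\mathfrak m(Y)$. Put
$$\sigma=\sum_{j=1}^N\iota_j|_{M(X)}:M(X)\to M(Y).$$
Let $R\subset M(Y)$ be the $SY$-submodule generated by
$$B_p(Y),\qquad M_d(Y)\ \ (d>N),\qquad \sigma(M_d(X))\ \ (2\le d<N).$$
By Proposition 5.2, $\mathfrak g=\mathfrak m(Y)/R$ is a Lie algebra. It is nilpotent, metabelian and of finite length.

**The image of $\sigma(B_N(X))$ in $U(\mathfrak g)$ is zero.** Each $\iota_j$ induces an algebra map $U\to U(\mathfrak g)$. Consider their convolution product
$$\psi:U\xrightarrow{\text{coproduct}}U^{\otimes N}\xrightarrow{\iota_1\otimes\dots\otimes\iota_N}U(\mathfrak g)^{\otimes N}\xrightarrow{\text{product}}U(\mathfrak g).$$
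The coproduct sends $A$ into $A^{\otimes N}$, and the subalgebras $\iota_j(A)$ commute with one another. Hence $\psi|_A$ is an algebra map.

Since $M(X)$ is primitive, $\psi$ agrees with $\sigma$ on $M(X)$. By the definition of $R$, it follows that $\psi(I)=0$. Now apply Lemma 7.1.

**The map $\sigma:B_N(X)\to\mathfrak g$ is injective.** Put $\overline M_d=M_d(X)/B_d(X)$, so that $\mu$ is injective on $\overline M_d$. For $\alpha\in\mathbb Z_{\ge0}^N$ put $S^\alpha=\bigotimes_jS^{\alpha_j}X_j\subset SY$. By (3.4), the map
$$\nu:K=\bigoplus_{d=2}^{N-1}\ \bigoplus_{|\alpha|=N-d}S^\alpha\otimes\overline M_d\longrightarrow M_N(Y),\qquad f\otimes u\mapsto f\cdot\sigma(u),$$
is well defined. Its image is the weight $N$ part $R_N$ of $R$, since $N>p$ and $Y\cdot B_p(Y)=0$.

Let $K_0=\ker(\mu\nu)$, and let $\kappa_{d,\alpha}:K_0\to S^\alpha\otimes\overline M_d$ be the components of its inclusion into $K$.

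*Claim: $\kappa_{d,\alpha}=0$ whenever $\alpha$ has at least $d-1$ zero entries.*

We use induction on $d$. Choose $j$ with $\alpha_j=0$, and consider the component of $\mu\nu$ in
$$S^{\alpha+(d-1)e_j}\otimes X_j\subset S^{N-1}Y\otimes Y.$$
The summand of $K$ indexed by $(d',\alpha')$ can contribute only if $\alpha'+(d'-1)e_j=\alpha+(d-1)e_j$. As $\alpha_j=0$, this forces $d'\le d$ and $\alpha'=\alpha+(d-d')e_j$.

If $d'<d$, then $\alpha'$ has at least $d-2\ge d'-1$ zero entries, so $\kappa_{d',\alpha'}=0$ by induction. On the remaining summand, indexed by $(d,\alpha)$, the component is
$$1\otimes\mu:S^\alpha\otimes\overline M_d\to S^\alpha\otimes S^{d-1}X_j\otimes X_j.$$
This map is injective, so $\kappa_{d,\alpha}=0$. The claim follows.

Let $\mathrm{pr}:M(Y)\to M(X)$ be induced by the projection $Y\to X_1$. Then $\mathrm{pr}\circ\sigma=\mathrm{id}$. The map $\mathrm{pr}\circ\nu$ vanishes on every summand of $K$ except possibly those with $\alpha=(N-d)e_1$. Such an $\alpha$ has $N-1$ zero entries, so the claim gives $\mathrm{pr}(\nu(K_0))=0$.

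Since $\sigma(B_N(X))\subset\ker\mu$, we have $\sigma(B_N(X))\cap R_N\subset\nu(K_0)$. The map $\mathrm{pr}$ is thus both zero and injective on this intersection. Hence the intersection is zero. As $\sigma$ is injective, $B_N(X)$ embeds in $\mathfrak g$. ∎

**Proof of Theorem A.** The functors $B_n$ commute with filtered colimits, so (1) extends to ind-objects. Proposition 4.1 then gives (1)⇒(2). The implications (2)⇒(3), (3)⇒(4) and (3)⇒(5) are immediate. Proposition 2.1 gives (4)⇒(3), and Proposition 7.2 gives (5)⇒(1). ∎

**Proof of Corollary C.** Lie algebras in a quasi-semisimple category are PBW by [E, §7]. So (5) holds, and hence (2) holds. ∎

## 8. The higher Verlinde categories

Let $N=p^n$ with $n\ge2$. Let $T_i$ be the indecomposable tilting module for $SL_2$ of highest weight $i$, and let $W=T_1$ be the natural module. The module $W^r$ is the direct sum of one copy of $T_r$ and of modules $T_i$ with $i<r$. Schur–Weyl duality says that $kS_r\to\operatorname{End}_{SL_2}(W^r)$ is onto [DP].

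We use the following facts from the construction of $\mathrm{Ver}_{p^n}$ ([BEO, Theorem 1.2 and §4]; see also [Co]). There is a $k$-linear symmetric monoidal functor $F:\operatorname{Tilt}SL_2\to\mathrm{Ver}_{p^n}$ such that:

- $F(T_{N-1})=0$;
- $F(T_0),\dots,F(T_{N-2})$ are nonzero, indecomposable and pairwise non-isomorphic;
- $F(T_{N-2})$ is projective.

The standard generator is $V=F(W)$. The determinant form on $W$ gives a skew-symmetric epimorphism $\omega:V^2\to\mathbf1$ and a map $\eta:\mathbf1\to V^2$. They satisfy
$$1-s_1=\eta\omega,\qquad\omega\eta=2,\qquad\omega(a,b)c+\omega(b,c)a+\omega(c,a)b=0.\tag{8.1}$$

The next lemma is known. We include a proof for completeness.

**Lemma 8.1.** *$S^{N-1}V=0$ and $S^{N-2}V\ne0$.*

*Proof.* Choose $f\in kS_{N-1}$ acting on $W^{N-1}$ as a projection onto $T_{N-1}$. It fixes the highest weight vector, which is $S_{N-1}$-invariant. So the coefficients of $f$ sum to $1$, and $f$ acts as the identity on $S^{N-1}V$. But $f$ acts as zero on $V^{N-1}$, since $F(T_{N-1})=0$. Hence $S^{N-1}V=0$.

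Suppose $S^{N-2}V=0$. By (8.1), $V^{N-2}$ is then a quotient of a direct sum of copies of $V^{N-4}$. Its projective summand $F(T_{N-2})$ is therefore a summand of that direct sum. This contradicts the Krull–Schmidt theorem, because $V^{N-4}$ involves only the $F(T_i)$ with $i\le N-4$. ∎

**Proof of Theorem B.** Let $(SV)z$ be a free $SV$-module of rank one, with $z$ of weight $2$. On $V\oplus(SV)z$ define a skew-symmetric bracket by
$$[a,b]=\omega(a,b)z,\qquad[a,fz]=afz,\qquad[fz,gz]=0,$$
where $a,b\in V$ and $f,g\in SV$. The Jacobi identity follows from (8.1) and the commutativity of $SV$.

This algebra is metabelian and generated by $V$. So $M_N(V)$ maps onto $S^{N-2}V$, which is nonzero. Since $S^{N-1}V=0$, the sequence (3.2) gives
$$B_N(V)=M_N(V)\ne0.$$

Part (a) follows from Proposition 6.1 and the inclusion $\mathbb LV/\mathbb L_{>N}V\subset TV/T^{>N}V$. Part (b) follows from Proposition 7.2, because every Lie homomorphism from $\mathfrak g$ to an associative algebra factors through $U(\mathfrak g)$. ∎

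**Example 8.2.** For $p=2$ the failure of PBW can be checked by hand. In $\mathrm{Ver}_4$ consider the Heisenberg algebra
$$\mathfrak h=\mathbb LV/\mathbb L_{\ge3}V=V\oplus\mathbf1z,\qquad[a,b]=\omega(a,b)z.$$
It is a Lie subalgebra of $TV/T^{\ge3}V$.

The sum of the three cyclic permutations projects $W^3$ onto $T_3$, so $abc+bca+cab=0$ in $V^3$. Reordering the factors in $U(\mathfrak h)$ gives
$$abc=z\big(\omega(a,b)c+\omega(b,c)a\big).$$
Comparing $(abc)d$ with $a(bcd)$ gives
$$z\big(\omega(a,b)\,cd+\omega(c,d)\,ab\big)=0.$$
Substitute $\eta$ for $c\otimes d$. We have $\omega\eta=0$, and multiplication sends $\eta$ to $z$. So $\omega(a,b)z^2=0$. Since $\omega$ is an epimorphism, $z^2=0$ in $U(\mathfrak h)$, whereas $z^2\ne0$ in $S\mathfrak h$.
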